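\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\GSM}{G_{\rm SM}}
\begin{document}

\begin{center}
{\Large \bf Unbroken $R$ Symmetry and the $\mu$ Problem\\[2mm]
in Four Dimensional $SU(5)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $R$ symmetry with which Hall, Nomura and Pierce explained $\mu$ and
$\mu B$ is regarded as incompatible with four dimensional unification:
no-go theorems state that $SU(5)$ cannot be broken to the minimal
supersymmetric standard model (MSSM) while an $R$ symmetry survives. We
show that confinement removes this obstruction. An explicit
$SU(5)\times SU(4)\times SU(2)$ theory, with the standard model group
entirely inside $SU(5)$, has a supersymmetric vacuum with unbroken
$Z_4^R$ whose massless fields are exactly those of the MSSM. Composites
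in incomplete $SU(5)$ multiplets give mass to the remnants of the adjoint
and to the colored Higgs fields, with no tuning of parameters. If
supersymmetry breaking is mediated above the unification scale, one of the
composites generates weak scale $\mu$ and $\mu B$, which are calculable
despite the strong dynamics. For any lower messenger scale the singlet
sector of Hall, Nomura and Pierce can be attached, and the unified sector
does not destabilize it.
\end{abstract}

\noindent{\bf 1.}
A supersymmetric unified theory has to explain why the Higgsino mass $\mu$
is comparable to the soft masses $\tilde m$, and why proton decay from
dimension five operators has not been seen. Both facts point to an $R$
symmetry under which matter has charge $1$ and the Higgs doublets have
charge $0$. Hall, Nomura and Pierce (HNP) \cite{HNP} showed that if a heavy
singlet $X$ of charge $2$ couples to $H_uH_d$, the soft terms shift the
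vacuum so as to give $\mu\sim\tilde m$ and $\mu B\sim\tilde m^2$. This
works for any messenger scale $M_m$ above the mass of $X$. They embedded
the mechanism in higher dimensional unified theories, and noted that it may
fail in four dimensional ones.

Later work found three obstacles to a four dimensional embedding:
\begin{itemize}
\item The field that breaks $SU(5)$ must be neutral under $R$. Its color
octet and weak triplet components then need mass partners of charge $2$,
and every $SU(5)$ multiplet that supplies them brings other unpaired
states. Fallbacher, Ratz and Vaudrevange \cite{FRV} made this a theorem for
any finite field content and any $Z_M^R$ with $M\geq3$. Chen, Liu, Ratz and
Stewart \cite{CLRS} recently closed a gap in the proof and verified it
formally. Their version covers any compact connected group containing
$SU(5)$ that is Higgsed to the standard model group $\GSM$.
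\item A symmetry that forbids $H_uH_d$ also forbids a mass term between the
colored Higgs fields. Elementary partners for the colored fields come with
further doublets \cite{GW}.
\item The gauginos contribute differently to the $SU(3)_C$ and $SU(2)_L$
anomalies of $R$. From this Harigaya, Ibe and Suzuki \cite{HIS} concluded
that $R$ must be broken to $R$ parity at the unification scale.
\end{itemize}
The known ways around these obstacles each give something up. One can add
dimensions \cite{HN,Lee}. One can let color and hypercharge lie partly in a
second gauge group \cite{IY1}, so that the couplings no longer unify
automatically. Or one can break $R$ at the unification scale and hide the
breaking with further symmetries \cite{HIS}.

Here we construct a four dimensional theory that needs none of these. It
has finitely many fields, and $\GSM$ is a subgroup of a single $SU(5)$. For
an open set of couplings it has a supersymmetric vacuum in which the $Z_4$
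subgroup of the HNP symmetry is unbroken and the massless fields are
exactly those of the MSSM. The HNP mechanism then operates for any
messenger scale, subject at low scales to one assumption about the
tree-level superpotential that we state below. The no-go theorems remain
correct. Our theory lies outside their hypotheses because it has gauge
factors that confine without being Higgsed.

Several ingredients have earlier sources. Composite missing partners for
the colored Higgs, made with a sixth hidden flavor, are due to Hotta, Izawa
and Yanagida \cite{HIY}. Strong dynamics was also used to split the Higgs
multiplets in Refs.~\cite{Kitano}, and in an $R$ invariant model that
leaves an extra ${\bf 5}+\bar{\bf 5}$ at the weak scale \cite{IY2}. Razamat
and Tong \cite{RT} used confinement without chiral symmetry breaking to
give mass to fermions whose mass terms are forbidden. The $Z_4^R$ symmetry
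was studied in Refs.~\cite{Z4,Lee}. What is new, to our knowledge, is that
confinement can change the index on which the no-go theorems rest, and can
change it to precisely the MSSM value.

\bigskip
\noindent{\bf 2.}
We assign $R$ charge $1$ to $\theta$ and $2$ to the superpotential. With
the HNP charges, the MSSM fermion zero modes of an $SU(3)_C$ instanton carry
total charge $6$, and those of an $SU(2)_L$ instanton carry $4-2=2$. If
both groups descend from one $SU(5)$, these numbers must agree modulo the
order of the symmetry. Hence at most $Z_4^R$ can survive \cite{Lee}, and
from now on $R$ charges are taken modulo $4$. The difference of $4$ is the
sum of $2$ from the gauginos and $2$ from the Higgsinos. The stronger
conclusion of Ref.~\cite{HIS} follows from requiring these to vanish
separately, on the assumption that the Higgs fields do not mix with the
sector that breaks $SU(5)$. A successful theory must therefore mix the two.

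The other obstruction is an index \cite{GW,CLRS}. For a weight $\chi$ of
$SU(5)$, let $n_0(\chi)$ count the chiral multiplets with $R=0$, and let
$n_2(\chi)$ count the chiral multiplets with $R=2$ together with the
gauginos. Mass terms pair one class with the other, so
\begin{equation}
I(\chi)=n_0(\chi)-n_2(-\chi)
\label{eq:index}
\end{equation}
is the same whether we count all fields or only the massless ones. If the
fields fill $SU(5)$ multiplets, $I$ takes a single value on all twenty
roots. In the MSSM, however, $I=-1$ on the eight roots of $\GSM$ and $I=0$
on the other twelve.

Confinement above the unification scale does not help, since the composites
then fill $SU(5)$ multiplets and the argument applies to them. Suppose
instead that $SU(5)$ breaks first. Take hidden quarks $Q,\bar Q$ in the
${\bf 5},\bar{\bf 5}$ with $R=1$, and a neutral adjoint
$\Sigma=\sigma\,{\rm diag}(2,2,2,-3,-3)$. The mass term
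$\bar Q(m+\lambda\Sigma)Q$ is allowed. Where $m+2\lambda\sigma=0$, the
colored quarks are light and the doublets are heavy. If the light quarks
confine without chiral symmetry breaking, their mesons include a color octet
with $R=2$, but no $({\bf 3},{\bf 2})$. This changes $I$ on the color roots
alone. The condition $m+2\lambda\sigma=0$ is not a tuning. After
confinement the quark mass multiplies a singlet meson, and the condition is
the $F$ term equation of that meson.

To see when such a vacuum is robust, consider a theory of chiral multiplets
with symmetry $\GSM\times Z_4^R$. Denote the gauge singlets with $R=0$ by
$\phi^j$ and those with $R=2$ by $x_k$, and set every field except the
$\phi^j$ to zero. The derivative $\partial W/\partial\Phi$ has charge
$2-R(\Phi)$ and lies in the representation conjugate to that of $\Phi$. It
therefore vanishes unless $\Phi$ is one of the $x_k$, and the vacuum
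conditions reduce to
\begin{equation}
F_k(\phi)\equiv\frac{\partial W}{\partial x_k}=0 .
\label{eq:F}
\end{equation}
Suppose there are as many $x_k$ as $\phi^j$, and that Eq.~(\ref{eq:F}) has a
solution with $\det(\partial F_k/\partial\phi^j)\neq0$. By the implicit
function theorem, the solution survives every small perturbation that
respects the symmetry. The mass matrix splits into blocks, each pairing a
representation of charge $R$ with its conjugate of charge $2-R$. A block of
maximal rank keeps that rank under small perturbations, and a field with no
possible partner stays exactly massless. It is thus enough to exhibit one
superpotential for which Eq.~(\ref{eq:F}) has a nondegenerate solution and
every block has maximal rank.

\bigskip
\noindent{\bf 3.}
We take the gauge group $SU(5)\times SU(4)_h\times SU(2)_h$. There are three
generations ${\bf 10}+\bar{\bf 5}+{\bf 1}$ with $R=1$, with the usual Yukawa
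couplings and right-handed neutrino masses. The other fields are
\begin{equation}
\begin{array}{c|cccc|ccccc|cccc}
 &\Sigma&H&\bar H&S_{1,\dots,4}&Q&\bar Q&q&\bar q&\Omega&P&\bar P&p&p'\\
\hline
SU(5)&24&5&\bar5&1&5&\bar5&1&1&1&5&\bar5&1&1\\
SU(4)_h&1&1&1&1&4&\bar4&4&\bar4&6&1&1&1&1\\
SU(2)_h&1&1&1&1&1&1&1&1&1&2&2&2&2\\
R&0&0&0&0&1&1&1&1&1&1&1&0&2
\end{array}
\label{eq:fields}
\end{equation}
The added matter is vector-like and $SU(2)_h$ has twelve doublets, so the
gauge anomalies cancel. The zero modes of an $SU(4)_h$ instanton carry $R$
charge $8$, and those of an $SU(2)_h$ instanton carry $4-1+1=4$. The hidden
dynamics therefore respects $Z_4^R$ exactly.\footnote{For $SU(5)$ the charge
is $10-10-2\equiv2$, as it must be for any theory that reduces to the MSSM.
We treat $SU(5)$ perturbatively, as the no-go theorems do. This anomaly gives
effects of order $e^{-2\pi/\alpha_{\rm GUT}}$, and it can be cancelled by a
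Green-Schwarz term or by extra complete multiplets \cite{Z4,Lee}.}
The one-loop coefficients $3T({\rm adj})-\sum T$ of the three groups are
$-3$, $5$ and $0$, so all three can be perturbative between the unification
scale and a cutoff $M_*$.

The superpotential is the sum of the matter couplings and
\begin{align}
W_Q={}&\bar Q(m+\lambda_Q\Sigma)Q+h\,\bar HQ\bar q+\bar h\,H\bar Qq
+(y_1S_1-m_1)\,\bar qq+(y_2S_2-m_2)\,\Omega\Omega,\nonumber\\
W_P={}&\bar P(y_3S_3-m_3+\lambda_P\Sigma)P+(y_4S_4-m_4)\,pp',\nonumber\\
W'={}&\eta\,(\Omega QQ)(\Omega\bar Q\bar Q)
+\eta'(\Omega Qq)(\Omega\bar Q\bar q)
+\kappa\,(Pp)(\bar Pp)+\kappa'(Pp')(\bar Pp')\nonumber\\
&+\zeta\,\epsilon\,(QQQq)(PP)
+\bar\zeta\,\epsilon\,(\bar Q\bar Q\bar Q\bar q)(\bar P\bar P).
\label{eq:W}
\end{align}
Parentheses enclose hidden gauge singlets, and $\epsilon$ contracts five
$SU(5)$ indices. Every term has $R=2$ modulo $4$. We take all the couplings
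to be nonzero, and return below to the other allowed operators. Note that no
term built from $\Sigma$, $H$, $\bar H$ and the $S_k$ alone is allowed.

Let $a=1,2,3$ and $i=4,5$ label color and weak components, with
$H_uH_d\equiv H^i\bar H_i$. For $\sigma\neq0$, the $({\bf 3},{\bf 2})$
components of $\Sigma$ and their conjugates are eaten. There remain $\sigma$,
an octet $\Sigma_8$ and a triplet $\Sigma_3$. The masses of $Q^a$, $q$,
$\Omega$, $P^i$ and $(p,p')$ are respectively
\begin{gather}
F_0=m+2\lambda_Q\sigma,\qquad F_1=y_1S_1-m_1,\qquad F_2=y_2S_2-m_2,
\nonumber\\
F_3=y_3S_3-m_3-3\lambda_P\sigma,\qquad F_4=y_4S_4-m_4 .
\label{eq:masses}
\end{gather}
These vanish together at exactly one point, where
$\sigma=v\equiv-m/2\lambda_Q$. We derive the effective theory in a
neighborhood of this point, and then show that the point is a vacuum.

In this neighborhood $Q^i$ and $P^a$ are heavy, with masses
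\begin{equation}
M_Q=-5\lambda_Qv=\tfrac52m,\qquad M_P=5\lambda_Pv .
\end{equation}
We take the hidden gauge couplings to be weak at these scales, so that the
heavy quarks can be integrated out perturbatively. Exchange of $Q^i$ gives
$-(h\bar h/M_Q)\,\bar qq\,H_uH_d$. No term of $W'$ is linear in a heavy
quark, so to leading order we simply drop the heavy quarks there. We are
left with $SU(4)_h$ with the sextet $\Omega$ and four flavors $(Q^a,q)$, and
$SU(2)_h$ with six doublets $(P^i,\bar P_i,p,p')$. Their dynamical scales are
$\Lambda_4,\Lambda_2\ll|M_Q|,|M_P|$.

We now use two standard exact results.
\begin{itemize}
\item $SU(2)$ with six doublets confines without chiral symmetry breaking.
The low energy fields are the fifteen mesons, and their superpotential is
proportional to their Pfaffian \cite{Seiberg}.
\item $SU(4)$ with a sextet $\Omega$ and four flavors $\psi,\bar\psi$ also
confines without chiral symmetry breaking \cite{PT,CSS}. The low energy
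fields are ${\cal M}=\psi\bar\psi$, $C=\Omega\psi^2$,
$\bar C=\Omega\bar\psi^2$, ${\cal B}=\psi^4$, $\bar{\cal B}=\bar\psi^4$ and
$\Omega^2$. Up to numerical coefficients their superpotential is
\[
\Lambda_4^{-7}\left[\Omega^2{\cal M}^4+C{\cal M}^2\bar C+{\cal B}\bar C^2
+\bar{\cal B}C^2+\Omega^2{\cal B}\bar{\cal B}\right].
\]
\end{itemize}
In both theories the description holds at the origin, where the K\"ahler
potential is smooth. All we need of the dynamical superpotential
$W_{\rm dyn}$ is that each term is at least cubic in the composites. The
fields $\Omega$, $p$ and $p'$ are essential here. Without them both moduli
spaces would be quantum deformed, and some composite would have to break
$\GSM$ or $Z_4^R$.

The $31$ composites of $SU(4)_h$ and the $15$ of $SU(2)_h$ decompose as
follows. The last two columns anticipate Eq.~(\ref{eq:Wconf}).
\begin{equation}
\begin{array}{l|c|c|c|c}
\text{composite}&\GSM&R&\text{partner}&\text{mass}\\ \hline
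O=(Q^a\bar Q_b)_{\rm traceless}&(8,1)_0&2&\Sigma_8&\lambda_Q\Lambda_4\\
T=Q^a\bar q,\ \ \bar T&(3,1)_{-1/3}+{\rm c.c.}&2&\bar H_a,\ H^a
 &h\Lambda_4,\ \bar h\Lambda_4\\
U=\Omega Q^aQ^b,\ \ \bar U&(\bar3,1)_{-2/3}+{\rm c.c.}&3&\bar U,\ U
 &\eta\Lambda_4^4\\
D=\Omega Q^aq,\ \ \bar D&(3,1)_{-1/3}+{\rm c.c.}&3&\bar D,\ D
 &\eta'\Lambda_4^4\\
E=Q^1Q^2Q^3q,\ \ \bar E&(1,1)_{-1}+{\rm c.c.}&0&e,\ \bar e
 &(\zeta,\bar\zeta)\Lambda_4^3\Lambda_2\\
x_0=\bar Q_aQ^a,\ x_1=\bar qq,\ x_2=\Omega\Omega&(1,1)_0&2&\sigma,\ S_k
 &\sim\Lambda_4\\ \hline
\Delta=(P^i\bar P_j)_{\rm traceless}&(1,3)_0&2&\Sigma_3&\lambda_P\Lambda_2\\
e=P^4P^5,\ \ \bar e&(1,1)_{1}+{\rm c.c.}&2&E,\ \bar E&\text{as above}\\
L=P^ip,\ \ \bar L=\bar P_ip&(1,2)_{1/2}+{\rm c.c.}&1&\bar L,\ L
 &\kappa\Lambda_2^2\\
L'=P^ip',\ \ \bar L'=\bar P_ip'&(1,2)_{1/2}+{\rm c.c.}&3&\bar L',\ L'
 &\kappa'\Lambda_2^2\\
x_3=\bar P_iP^i,\ x_4=pp'&(1,1)_0&2&\sigma,\ S_k&\sim\Lambda_2
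\end{array}
\label{eq:table}
\end{equation}
In terms of these fields, and with numerical factors absorbed into the
couplings of $W'$, Eq.~(\ref{eq:W}) becomes
\begin{align}
W={}&\sum_{k=0}^4x_kF_k+\lambda_Q\,{\rm tr}\,\Sigma_8O
+\lambda_P\,{\rm tr}\,\Sigma_3\Delta+h\,\bar H_aT^a+\bar h\,H^a\bar T_a
+\eta\,U\bar U+\eta'D\bar D\nonumber\\
&+\zeta\,Ee+\bar\zeta\,\bar E\bar e+\kappa\,L\bar L+\kappa'L'\bar L'
-\frac{h\bar h}{M_Q}\,x_1H_uH_d+W_{\rm dyn}+\cdots .
\label{eq:Wconf}
\end{align}

The criterion of part 2 can now be read off. There are five singlets $x_k$
with $R=2$ and five neutral singlets $\sigma,S_1,\dots,S_4$. The conditions
(\ref{eq:F}) are the vanishing of the five masses (\ref{eq:masses}), and
their Jacobian is $2\lambda_Qy_1y_2y_3y_4\neq0$. The $D$ terms vanish because
$\Sigma$ is diagonal and no other gauge nonsinglet has a vacuum value. So
the point about which we expanded is a supersymmetric vacuum. It breaks
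$SU(5)$ to $\GSM$, preserves $Z_4^R$, and has $\langle W\rangle=0$.

The term $W_{\rm dyn}$ does not contribute to the mass matrix. The quadratic
terms of Eq.~(\ref{eq:Wconf}) give a mass to every composite, to $\Sigma_8$
and $\Sigma_3$, to $H^a$ and $\bar H_a$, and to the five neutral singlets. In
particular, the two baryons $E,\bar E$ of $SU(4)_h$ have exactly the gauge
and $R$ charges needed to pair with the two baryons $e,\bar e$ of $SU(2)_h$.
Table (\ref{eq:table}) contains no weak doublet with $R=2$, so $H_u$ and
$H_d$ have no possible partner. The massless chiral multiplets are therefore
$H_u$, $H_d$ and the three generations.

Every block of the mass matrix has maximal rank, so this conclusion is
stable against all other invariant operators. These include $S_k\bar QQ$,
arbitrary mixing among the $S_k$, and operators of any higher dimension. They
also include $Pp\,\bar{\bf 5}$, which mixes $\bar L$ with the lepton doublets
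in a $1\times4$ block of rank one and leaves three of them light.
Nonperturbative corrections that involve the heavy quarks respect the same
symmetries and are suppressed by powers of $\Lambda_{4,2}/M_{Q,P}$. They can
shift the solution slightly and add to the entries of the mass matrix, but
they cannot lower its rank for generic couplings. Since $Z_4^R$ is unbroken,
the low energy superpotential contains neither $H_uH_d$ nor any term with
three or four matter fields alone.

We can check the spectrum against the two obstructions of part 2. Among the
elementary fields only $\Sigma$ and the $SU(5)$ gauginos have roots as
weights, and they give $I=0$ on all twenty. Confinement adds $O$ and
$\Delta$, which lower $I$ to $-1$ on exactly the eight roots of $\GSM$. This
vacuum cannot be continued into a weakly coupled Higgs vacuum by giving large
values to the composites, since each of them breaks $\GSM$ or $Z_4^R$. As for
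the anomaly, the $SU(4)_h$ quarks contribute $0$ to the $SU(3)_C$ anomaly of
$Z_4^R$. The composites contribute $6$ from $O$, $2$ from $T,\bar T$, and $8$
from $U,\bar U,D,\bar D$, for a total of $16\equiv0$. The sum would not match
without $T$ and $\bar T$. The dynamics that lifts the octet thus also
supplies the partners of the colored Higgs, which is the mixing that part 2
called for.

We next generate $\mu$. Soft terms are included by replacing each
superpotential coupling $g$ with $g(1-\theta^2A_g)$, and each canonical
kinetic coefficient with $1-\theta^2\bar\theta^2m^2$. Up to corrections of
order $\tilde m$ over their masses, heavy fields are removed by solving
$\partial W=0$ as superfield equations and substituting into the K\"ahler
potential \cite{PD}. If this leaves ${\cal C}H_uH_d+{\rm h.c.}$, then in the
convention ${\cal L}\supset-\mu BH_uH_d$ we have
\begin{equation}
\mu={\cal C}|_{\bar\theta^2},\qquad
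\mu B=-{\cal C}|_{\theta^2\bar\theta^2}.
\end{equation}

Suppose first that $M_m$ lies above the unification scale. In a background
of $H_u$ and $H_d$, the heavy field equations of Eq.~(\ref{eq:Wconf}) are
still solved with all composites equal to zero, so their unknown K\"ahler
potential drops out. The $x_0$ equation gives $M_Q=5m/2$ as a superfield
relation, and the $x_1$ equation gives
\begin{equation}
S_1=\frac{m_1}{y_1}+\frac{2h\bar h}{5y_1m}\,H_uH_d .
\end{equation}
No other field shifts. Substituting into the kinetic term of $S_1$, we find
\begin{equation}
{\cal C}=c\,(1-\bar\theta^2\delta^*)(1-\theta^2\delta')
(1-\theta^2\bar\theta^2m_{S_1}^2),\qquad
c=\frac{2h\bar h\,m_1^*}{5|y_1|^2m},
\end{equation}
where $\delta=A_{m_1}-A_{y_1}$ and $\delta'=A_h+A_{\bar h}-A_m-A_{y_1}$. At
tree level in the elementary couplings, therefore,
\begin{equation}
\mu=-c\,\delta^*,\qquad B=\delta'-\frac{m_{S_1}^2}{\delta^*}.
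\label{eq:muhigh}
\end{equation}
The unification scale cancels in $c$, so both parameters are of order
$\tilde m$. The difference $\delta$ is generically nonzero, because $y_1$ is
renormalized by the wavefunction of $S_1$ and $m_1$ is not. If the $A$
parameters are real in the basis where the gaugino masses are real, then so
is $B$. This is the HNP mechanism with the composite $x_1$ in the role of
$X$. It requires no field or scale beyond those that break $SU(5)$.

For a lower messenger scale, the fields above decouple supersymmetrically and
${\cal C}$ is a constant, which has no effect in global supersymmetry. We
then add the HNP singlets $X$ and $Y$, with $R=2$ and $0$, and
\begin{equation}
W_X=X\left(\lambda\bar HH+fY^2-f\Lambda^2\right).
\label{eq:WX}
\end{equation}
Here $\Lambda$ lies below $M_m$ and below the masses in (\ref{eq:table}). It
can be generated dynamically as in Ref.~\cite{HNP}. We assume that at tree
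level $X$ couples to the unified sector only through $\bar HH$. It remains to
show that the strong dynamics does not generate a large term linear in $X$.

Give $H$ and $\bar H$ charge $+1$ under a $U(1)$, and give charge $-n$ to
each coupling that multiplies $n$ Higgs fields, counting $\lambda X$ as such
a coupling. This $U(1)$ has no $SU(4)_h$ or $SU(2)_h$ anomaly. Consider the
Wilsonian superpotential below the confinement scales, with all components of
$H$ and $\bar H$ retained. It is holomorphic and regular in these couplings
\cite{Seiberg2}, whose charges are all negative. Every term containing
$\lambda X$ must therefore contain at least two Higgs fields. The remaining
massive fields are removed at tree level, and color conservation sets
$H^a=\bar H_a=0$ when the matter fields vanish. Thus the unified sector
generates no tadpole or mass for $X$. The low energy theory is the MSSM
together with Eq.~(\ref{eq:WX}), with $\bar HH$ replaced by $H_uH_d$. This is
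the theory of Ref.~\cite{HNP}, and it gives
\begin{equation}
\mu=\frac{\lambda\,(A_\Lambda-A_f)^*}{4f},\qquad
B=A_\lambda-\frac{A_\Lambda+A_f}{2}-\frac{2m_Y^2}{(A_\Lambda-A_f)^*},
\label{eq:mulow}
\end{equation}
where $A_\Lambda$ belongs to the coupling $f\Lambda^2$. The term $X^3$, which
$Z_4^R$ allows, has no effect because $X=0$ on the solution of the heavy
field equations.

Finally we estimate the threshold corrections, at one loop and ignoring
factors of order unity. In minimal $SU(5)$ the measured couplings fix two
mass scales: the colored Higgs mass $M_T$, and $M_G^3=M_V^2M_\Sigma$, where
$M_V$ is the heavy gauge boson mass \cite{HMY}. For a general spectrum these
are replaced by $M_T=\prod M^w$ and $M_G^3=\prod M^{w'}$. A multiplet of mass
$M$ and Dynkin indices $T_{1,2,3}$ has
\begin{equation}
w=\tfrac5{12}(T_1-3T_2+2T_3),\qquad w'=-\tfrac1{12}(5T_1-3T_2-2T_3).
\end{equation}
The weights $(w,w')$ are $(\frac52,\frac12)$ for an octet,
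$(-\frac52,\frac12)$ for a weak triplet, and $(0,2)$ for the heavy gauge
multiplet. For conjugate pairs with the quantum numbers of $T$, $L$, $U$ and
$E$ they are $(1,0)$, $(-1,0)$, $(\frac32,-\frac12)$ and
$(\frac12,-\frac12)$. Confinement acts as a threshold carrying the weights of
the light quarks minus those of the composites. This gives
$(-\frac52,\frac12)$ at $\Lambda_4$ and $(2,0)$ at $\Lambda_2$. Including the
heavy quarks and the masses in (\ref{eq:table}), we obtain in absolute value
\begin{equation}
M_T\sim\frac{\lambda_Q^5\,h\bar h\,\eta^{3/2}\eta'(\zeta\bar\zeta)^{1/2}}
{\lambda_P^5\,\kappa\kappa'}\,
\frac{M_P^2\,\Lambda_4^{35/2}}{M_Q^4\,\Lambda_2^6},\qquad
M_G^3\sim\frac{\lambda_Q\lambda_P\,M_V^2}
{(\eta\zeta\bar\zeta\,\Lambda_4^7)^{1/2}} .
\label{eq:thr}
\end{equation}
The two scales can be adjusted independently. Both are near $10^{16}$~GeV if
all masses and inverse couplings are of that order, but the corrections are
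large if $W'$ is Planck suppressed. The couplings $\eta$, $\zeta$ and
$\bar\zeta$ are enhanced from $1/M_*^3$ to $1/(M_*^2M_{10})$ if they arise
from the exchange of ${\bf 10}+\overline{\bf 10}$ pairs of mass $M_{10}$. Such
pairs are complete multiplets and leave the form of Eq.~(\ref{eq:thr})
unchanged.

\bigskip
\noindent{\bf 4.}
We have shown that the $R$ symmetric origin of $\mu$ and $\mu B$ does not
require extra dimensions, or a standard model group spread over several gauge
factors. In the theory of Eqs.~(\ref{eq:fields}, \ref{eq:W}), $SU(5)$ breaks
to $\GSM$ with $Z_4^R$ intact and with exactly the MSSM fields left massless.
The same vacuum splits the doublets from the triplets without tuning, forbids
dimension four and five proton decay, and contributes nothing to
$\langle W\rangle$. Supersymmetry breaking then gives Eq.~(\ref{eq:muhigh})
for high messenger scales and Eq.~(\ref{eq:mulow}) for lower ones, while $R$
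parity remains unbroken. The exotic states predicted by the no-go theorems
are a feature of Higgs vacua, and are not an unavoidable consequence of the
symmetry.

The construction has three limitations. First, it is an effective theory with
nonrenormalizable couplings, and our derivation is controlled for
$\Lambda_{4,2}\ll|M_{Q,P}|\ll M_*$. The gauge couplings unify at tree level,
but Eq.~(\ref{eq:thr}) shows that their measured values constrain the
parameters and are not predicted. We have not made a numerical fit.

Second, for low messenger scales the absence of the tree-level terms $X$,
$XS_k$ and $X\Sigma^2$ with large coefficients is stable under quantum
corrections, but is not enforced by a symmetry. The $Z_3$ that HNP proposed
against the tadpole acts on $H_uH_d$, and anomaly matching does not allow such
a non-$R$ symmetry to survive the breaking of $SU(5)$ \cite{Lee,HIS}. No such
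assumption is needed for high messenger scales.

Third, like Ref.~\cite{HNP}, we assume that $R$ breaking reaches the Higgs
sector only through soft terms of order $\tilde m$. Pure anomaly mediation
therefore still needs the cancellation in $B$ that was noted there.

\end{document}
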